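\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{Entropy and the Absence of Finite Blocking on Real Analytic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed real analytic Riemannian surface, let $n_T(x,y)$ count the geodesics from $x$ to $y$ of length at most $T$, and let $s_T(x,y)$ be the number of points needed to block them. Conjugate points are allowed. We show that for every pair $(x,y)$ the exponential growth rate of $s_T(x,y)$ is at least half the entropy of these geodesics, and that this entropy equals the topological entropy when the geodesic flow is transitive. Hence every real analytic surface with a transitive geodesic flow of positive entropy is totally insecure. On any real analytic surface of positive entropy, almost every pair satisfies $n_T/3\le s_T\le n_T$ for all $T$, and the common growth rate exists.
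\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold. All geodesics have unit speed. A \emph{chord} from $x$ to $y$ is a geodesic $\gamma:[0,L]\to M$ with $L>0$, $\gamma(0)=x$ and $\gamma(L)=y$. A subset of $M\setminus\{x,y\}$ \emph{blocks} a family of chords if it meets each of them. Write $n_T(x,y)$ for the number of chords of length at most $T$, and $s_T(x,y)$ for the least cardinality of a set blocking them; both may be infinite. The pair $(x,y)$ is \emph{secure} when some finite set blocks all its chords. A metric with no secure pair is \emph{totally insecure}. We write $\htop$ for the topological entropy of the geodesic flow.

K. Burns and E. Gutkin \cite{BurnsGutkin} and J.-F. Lafont and B. Schmidt \cite{LafontSchmidt} proved that $\htop>0$ implies total insecurity \emph{provided that there are no conjugate points}. They use the fact, due to R. Ma\~n\'e \cite{Mane}, that $n_T(x,y)$ then grows at the rate $\htop$ for every pair. With conjugate points this can fail on an open set of pairs, even on $S^2$ \cite{BurnsPaternain}, and positive entropy is compatible with secure pairs \cite{BurnsGutkin}. For general metrics, Gutkin \cite{Gutkin} showed that $\sup_{x,y}s_T(x,y)$ grows at a rate of at least $\htop/2$, which gives no information about a prescribed pair. V. Bangert and Gutkin \cite{BangertGutkin} used minimizing geodesics to prove total insecurity for all surfaces of genus at least two and for an open dense set of tori. On the sphere, where conjugate points are unavoidable, M. Gerber and L. Liu \cite{GerberLiu} proved total insecurity for the real analytic ergodic metrics of Burns and Gerber \cite{BurnsGerber}. Their argument depends on the invariant cone fields of those metrics and on the negative curvature outside finitely many caps.

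In this paper we relate blocking to entropy on all closed real analytic surfaces, with no hypothesis on curvature or conjugate points. To each pair $(x,y)$ we attach the entropy $h(x,y)$ of its chords. Our main theorem has three parts. First, $s_T(x,y)$ grows at a rate of at least $h(x,y)/2$ for every pair. Second, if $\htop>0$, then for almost every pair $s_T(x,y)$ and $n_T(x,y)$ differ by at most a factor of three, and both grow at exactly the rate $h(x,y)$. This removes the factor $1/2$ from Gutkin's bound in our setting. Third, if the flow is transitive, then $h(x,y)=\htop$ for every pair. In particular, the examples of \cite{GerberLiu} are totally insecure simply because they are analytic, transitive and of positive entropy.

The proof links the unit circles over $x$ and $y$ through a horseshoe, as Burns and G. Paternain did for an open set of base points \cite{BurnsPaternain}. Once the first circle crosses the stable manifold of the horseshoe and the second crosses its unstable manifold, there is a chord for every word in the symbolic coding. Proposition \ref{pro:Blocking} shows that one point can block only about the square root of their number. It combines the halving argument of \cite{BurnsGutkin,LafontSchmidt} with a uniform version of a finiteness result in \cite{GerberLiu}.

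The main step is to produce the crossings for \emph{every} pair. We use the Birkhoff sections of M. Alves and M. Mazzucchelli \cite{AlvesMazzucchelli}, together with quadrilaterals bounded by stable and unstable curves, a device of J. Buzzi, S. Crovisier and O. Sarig \cite{BCS}. A unit circle that misses the stable manifold cannot keep entering a small quadrilateral, because it is not contractible (Proposition \ref{pro:EntropyLinks}). In the transitive case its images cut the section into arbitrarily many regions, and the backward iterates of a quadrilateral can reach only boundedly many of them (Proposition \ref{pro:Transitive}).

For almost every pair we prove that no four chords are concurrent (Proposition \ref{pro:FourChords}). Gerber and W.-K. Ku \cite{GerberKu} remove concurrences by perturbing the metric. Here the metric is fixed, and a concurrence that survives perturbation of the endpoints produces projective vector fields.

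\section{Statement of the Main Theorem}

From now on $(S,g)$ is a closed connected real analytic Riemannian surface. Let $X=T^1S$, let $\pi:X\to S$ be the projection, and let $X_x=\pi^{-1}(x)$ be the \emph{fiber} over $x$. The geodesic flow on $X$ is $\varphi^t$. It is \emph{transitive} if it has a dense orbit. A subset of $X$ is $(T,\epsilon)$-separated if any two of its elements $v,w$ satisfy $\dist(\varphi^tv,\varphi^tw)>\epsilon$ for some $t\in[0,T]$.

\begin{defn}
For $T>1$, let $E_T(x,y)$ be the set of $v\in X_x$ such that $\varphi^tv\in X_y$ for some $t\in[T-1,T]$. Let $r_T(x,y,\epsilon)$ be the largest cardinality of a $(T,\epsilon)$-separated subset of $E_T(x,y)$, taken to be $1$ if this set is empty. The \emph{entropy of the pair} is
\[
h(x,y)=\lim_{\epsilon\to0}\limsup_{T\to\infty}\frac1T\log r_T(x,y,\epsilon).
\]
\end{defn}

Clearly $0\le h(x,y)\le\htop$. Our main result is the following.

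\begin{thm}\label{thm:Main}
Let $(S,g)$ be a closed connected real analytic Riemannian surface.
\begin{enumerate}
\item For every $(x,y)\in S\times S$,
\[
\liminf_{T\to\infty}\frac1T\log n_T(x,y)\ge h(x,y),\qquad
\liminf_{T\to\infty}\frac1T\log s_T(x,y)\ge\frac{h(x,y)}2 .
\]
\item Suppose that $\htop>0$. For almost every $(x,y)$, no point of $S\setminus\{x,y\}$ lies on more than three chords from $x$ to $y$. For almost every $(x,y)$ we have $n_T(x,y)/3\le s_T(x,y)\le n_T(x,y)$ for all $T$, and
\[
\lim_{T\to\infty}\frac1T\log s_T(x,y)=\lim_{T\to\infty}\frac1T\log n_T(x,y)=h(x,y).
\]
\item If the geodesic flow is transitive, then $h(x,y)=\htop$ for every $(x,y)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Insecure}
If the geodesic flow of $(S,g)$ is transitive and $\htop>0$, then $(S,g)$ is totally insecure. For every pair, blocking the chords of length at most $T$ requires at least $e^{(\htop/2-o(1))T}$ points.
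\end{cor}

\begin{cor}\label{cor:Cost}
For every $(S,g)$ as above, $\displaystyle\liminf_{T\to\infty}\frac1T\log\sup_{x,y}s_T(x,y)\ge\htop$.
\end{cor}

Corollary \ref{cor:Insecure} applies to every real analytic metric whose Liouville measure is ergodic and has positive entropy. On positively curved spheres, transitivity already implies $\htop>0$ \cite[Corollary 1.6]{Schroder}. We do not know whether the factor $1/2$ in part (1) is needed for the exceptional pairs, and our methods do not treat higher dimensions.

\begin{rem}\label{rem:Cover}
Let $\widetilde S$ be $S$ if $S$ is orientable, and the orientable double cover otherwise. The two geodesic flows have the same topological entropy. Chords lift, and so do blocking sets. Thus, for lifts $\widetilde x,\widetilde y$ of $x,y$,
\[
n_T(x,y)\ge n_T(\widetilde x,\widetilde y),\qquad s_T(x,y)\ge\tfrac12s_T(\widetilde x,\widetilde y),
\]
and $h(x,y)$ is the maximum of $h(\widetilde x,\widetilde y)$ over all lifts.
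\end{rem}

\section{Self-Focal Points and Horseshoes}

We will use the following local description of the geodesics through a point. Let $c(\theta)$ be an analytic arc in $X$ with $\pi\varphi^{t_0}c(\theta_0)=z_0$. Choose analytic coordinates $(\xi,\eta)$ near $z_0$ such that $\xi$ has nonzero derivative along this geodesic. For $(\theta,z)$ near $(\theta_0,z_0)$, the equation $\xi(\pi\varphi^tc(\theta))=\xi(z)$ has a unique solution $t=t(\theta,z)$ near $t_0$. Put
\begin{equation}\label{eq:D}
D_{c,z}(\theta)=\eta\big(\pi\varphi^{t(\theta,z)}c(\theta)\big)-\eta(z).
\end{equation}
This function is analytic. It vanishes exactly when the geodesic of $c(\theta)$ passes through $z$ at a time near $t_0$.

Call $x$ \emph{self-focal} if $\varphi^\ell(X_x)=X_x$ for some $\ell>0$. The next lemma is essentially contained in \cite{GerberLiu}.

\begin{lem}\label{lem:Focusing}
Let $x,z\in S$ and $T>0$. With finitely many exceptions, each chord from $x$ to $z$ of length $\ell\le T$ satisfies $\varphi^\ell(X_x)=X_z$. In particular, if $n_T(x,z)=\infty$, then $x$ and $z$ are self-focal.
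\end{lem}

\begin{proof}
Parametrize $X_x$ by $c$. If there were infinitely many exceptions, they would accumulate at some $(\theta_0,t_0)$ with $t_0>0$, and $D_{c,z}$ would vanish identically near $\theta_0$. By the first variation formula, $t(\theta,z)\equiv t_0$. By analyticity $\varphi^{t_0}(X_x)\subset X_z$, and these two embedded circles must then be equal. So the nearby chords are not exceptions after all. Finally, reversing geodesics shows that $\varphi^\ell(X_x)=X_z$ implies $\varphi^\ell(X_z)=X_x$.
\end{proof}

\begin{lem}\label{lem:SelfFocal}
If the flow is transitive, there are no self-focal points. If $\htop>0$, the self-focal points form a set of measure zero.
\end{lem}

\begin{proof}
Suppose that $x$ is self-focal, and take the least $\ell>0$ with $\varphi^\ell(X_x)=X_x$. The restriction $\psi$ of $\varphi^\ell$ to $X_x$ preserves orientation (compare \cite{SoggeZelditch}). Otherwise $-\psi$ would have a fixed point, the corresponding geodesic would satisfy $\gamma(\ell-t)=\gamma(t)$, and $\gamma'(\ell/2)$ would vanish. Hence $F=\varphi^{[0,\ell]}(X_x)$ is an invariant immersed torus. By Lemma \ref{lem:Focusing} it is embedded away from finitely many orbit segments.

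Every geodesic from $x$ has a conjugate point by time $\ell$, so the universal cover of $S$ is compact and $\pi_1(X)$ is finite. Every closed curve therefore has integer intersection number zero with $F$. If $X\setminus F$ were connected, some closed curve would cross $F$ exactly once. Thus $X\setminus F$ has at least two components. They are open and invariant, so the flow is not transitive.

For the second statement, the set of $(x,\ell)$ with $\varphi^\ell(X_x)=X_x$ is analytic, hence a countable union of analytic submanifolds. If its projection to $S$ has positive measure, it contains the graph of a smooth function $\ell(x)$ over an open set. The first variation formula gives $\varphi^{\ell(x)}v-v=\nabla\ell(x)$ for all $v\in X_x$. No nonzero translation preserves a circle, so $\ell$ is locally constant and $\varphi^\ell$ is the identity on an open set. It is then the identity on $X$, and $\htop=0$.
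\end{proof}

A \emph{horseshoe} is a transitive, locally maximal, compact hyperbolic set $\Lambda\subset X$ that is a suspension of a subshift of finite type and has entropy $h(\Lambda)>0$. For a closed orbit $\rho\subset\Lambda$, let $W^s(\rho)$ and $W^u(\rho)$ be its two-dimensional stable and unstable manifolds. We use the following standard facts; see \cite{FisherHasselblatt,NewhousePalis}.
\begin{enumerate}
\item[(H1)] The strong stable and unstable manifolds of points of $\Lambda$ are injectively immersed analytic lines, tangent to the contact planes of $X$. They have infinite length, since each contains infinitely many disjoint local leaves of a fixed size.
\item[(H2)] If a curve meets $W^s(\rho)$ transversally for one closed orbit $\rho\subset\Lambda$, then it does so for all of them. The same holds for $W^u$.
\item[(H3)] All but finitely many closed orbits $\rho\subset\Lambda$ are \emph{two-sided}. This means that, in a transversal through a point of $\rho$, both halves of the local unstable curve and both halves of the local stable curve contain transverse homoclinic points.
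\end{enumerate}

We also need A. Katok's horseshoe theorem \cite{Katok}. The formulation below is that of \cite[Section 2]{BCS}; for flows see \cite{LianYoung} and \cite[Theorem 1.1 and Section 10]{BCL}.

\begin{thm}\label{thm:Katok}
Let $\mu$ be an ergodic invariant probability measure with entropy $h(\mu)>0$, and let $\epsilon>0$. There is a horseshoe $\Lambda$ with $h(\Lambda)>h(\mu)-\epsilon$ whose closed orbits $\rho$ are homoclinically related to $\mu$. That is, for $\mu$-almost every $a$, the manifolds $W^s(\rho)$ and $W^u(\rho)$ have transverse intersections with the Pesin unstable and stable manifolds of $a$, respectively.
\end{thm}

\begin{defn}
A horseshoe $\Lambda$ \emph{links} $x$ to $y$ if, for a closed orbit $\rho\subset\Lambda$, the fiber $X_x$ has a transverse intersection with $W^s(\rho)$ and $X_y$ has one with $W^u(\rho)$. Let $H(x,y)$ be the supremum of the entropies of the horseshoes that link $x$ to $y$, or $0$ if there are none.
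\end{defn}

The function $H$ is lower semicontinuous. If $H(x,y)>0$, then neither $x$ nor $y$ is self-focal. Indeed, by the inclination lemma and (H1), the lengths of $\varphi^t(X_x)$ and $\varphi^{-t}(X_y)$ are unbounded.

\begin{lem}\label{lem:NoArc}
No arc of a fiber lies in a local weak stable or weak unstable manifold of a point of a horseshoe.
\end{lem}

\begin{proof}
Fibers are tangent to the contact planes, so such an arc would lie in a strong leaf. By the identity principle, the whole leaf would lie in the fiber, which is a closed analytic curve. An injectively immersed line in a circle has finite length, contrary to (H1).
\end{proof}

The next lemma is a degenerate inclination lemma of a familiar kind; compare \cite{BurnsWeiss}.

\begin{lem}\label{lem:Transverse}
Let $\rho$ be a two-sided closed orbit in a horseshoe. A fiber that meets $W^s(\rho)$ also meets it transversally. The same holds for $W^u(\rho)$.
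\end{lem}

\begin{proof}
Take a small analytic transversal through a point of $\rho$, with coordinates $(u,s)$ in which the local unstable and stable curves are the $u$-axis and the $s$-axis. The second iterate of the return map has the form
\[
P(u,s)=\big(u\,\alpha(u,s),\,s\,\beta(u,s)\big),\qquad 0<\beta(0,0)<1<\alpha(0,0).
\]
An arc of the fiber flows onto an analytic arc $(u(\theta),s(\theta))$ with $u(0)=0$. By Lemma \ref{lem:NoArc}, $u\not\equiv0$, so $u(\theta)/u'(\theta)\to0$ as $\theta\to0$.

For a tangent vector $(\delta u,\delta s)$ at $(u,s)$, put $m=|u|\,|\delta s|/|\delta u|$. Differentiating $P$ shows that, as long as $m$ is small, its value after one step is at most $\kappa m+C|us|$, with $\kappa<1$. Consider the orbit of the point with parameter $\theta$ until it leaves the transversal. As $\theta\to0$, the initial value of $m$ tends to $0$, and $|us|$ tends to $0$ uniformly along the orbit. Hence $m$ tends to $0$ uniformly as well.

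It follows that the forward iterates of the arc contain subarcs that converge in $C^1$ to any given compact segment in one open half of the local unstable curve. Choose a segment with a transverse homoclinic point in its interior. The subarcs then cross $W^s(\rho)$ transversally.
\end{proof}

\section{Blocking the Chords That Follow a Horseshoe}

We first put a horseshoe in the usual cross form. For functions on a square, ``small derivatives'' will mean $|\partial_u|+|\partial_s|<1/4$.

\begin{lem}\label{lem:Coding}
Suppose that $\Lambda$ links $x$ to $y$, and let $\epsilon>0$. There exist an analytic square $R=[-1,1]^2\subset X$ transverse to the flow, numbers $\tau\ge1$ and $N\ge2$ with $\log N\ge(h(\Lambda)-\epsilon)\tau$, and analytic functions $A_i,B_i:R\to(-1,1)$, $1\le i\le N$, with small derivatives, such that the following hold.
\begin{enumerate}
\item For $(u,s)\in R$, the orbit of $(A_i(u,s),s)$ reaches $(u,B_i(u,s))$ after a time in $[1,\tau]$ that depends analytically on $(u,s)$. We say that this orbit segment follows the $i$th \emph{branch}.
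\item The $N$ strips of initial points of the branches are pairwise disjoint, and so are the $N$ strips of terminal points.
\item An orbit that follows branches for all positive and negative time lies in $\Lambda$.
\item An arc of $X_x$ flows, in positive time, onto a graph $s=a(u)$, and a graph $u=b(s)$ flows, in positive time, onto an arc of $X_y$. Here $a,b:[-1,1]\to(-1,1)$ are analytic and $|a'|,|b'|<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\eta>0$ such that, for large $L$, the set $\Lambda$ contains at least $e^{(h(\Lambda)-\epsilon/2)L}$ points that are $(L,\eta)$-separated. Let $R$ be centered at a periodic point $p\in\Lambda$, with diameter much smaller than $\eta$, and with axes along the unstable and stable directions at $p$.

By transitivity and shadowing, each of the separated orbit segments is closely followed by the middle part of an orbit segment in $\Lambda$ that begins and ends in $R$, very near $p$. The lengths of the two added parts are bounded independently of $L$. After passing to a fixed proportion of the segments, we may assume that the initial parts all have nearly the same length, and likewise the final parts.

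For large $L$, the graph transform along these segments gives (1), with small derivatives. The orbits of a branch stay close to the segment that defines it. So separation gives (2), and local maximality gives (3). Finally, (4) follows from (H2) and the inclination lemma at $p$.
\end{proof}

Let $\Omega\subset\mathbb C$ be the $r$-neighborhood of $[-1,1]$, with $r$ small. Then $A_i,B_i$ extend holomorphically to maps $\Omega^2\to\Omega$ with small derivatives, and $a,b$ extend to maps $\Omega\to\Omega$ with $|a'|,|b'|\le1$. Given a holomorphic $c:\Omega\to\Omega$ with $|c'|\le1$, define $\mathcal T_ic$ by
\[
u_0=A_i(u,c(u_0)),\qquad(\mathcal T_ic)(u)=B_i(u,c(u_0)).
\]
The first equation determines $u_0$ by the contraction principle. The function $\mathcal T_ic$ is holomorphic, maps $\Omega$ into itself, and has derivative at most $1/4$ in modulus. Its graph is the image of the graph of $c$ under the $i$th branch. Moreover $\mathcal T_i$ contracts the supremum distance.

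Let $\mathcal K$ be the closure, for locally uniform convergence, of the set of all functions $\mathcal T_{i_j}\cdots\mathcal T_{i_1}a$ with $j\ge0$. By Montel's theorem $\mathcal K$ is compact. The real graph of an element of $\mathcal K$ is either the image of an arc of $X_x$ under the flow, or a local unstable curve of a point of $\Lambda$.

\begin{lem}\label{lem:Uniform}
There is a constant $C$ such that, for all $c\in\mathcal K$ and $z\in S$, at most $C$ points of the real graph of $c$ have geodesics that pass through $z$ at a time in $[0,\tau]$.
\end{lem}

\begin{proof}
If not, there are $c_k\to c$ and $z_k\to z$ for which the number of such points tends to infinity. After passing to a subsequence, we find $(u_0,t_0)$ such that every neighborhood of it contains an unbounded number of the solutions $(u,t)$. The functions $D_{c_k,z_k}$ of (\ref{eq:D}), formed with the graphs of the $c_k$, converge to $D_{c,z}$ on a complex disk about $u_0$. By Hurwitz's theorem $D_{c,z}\equiv0$. Hence an arc of the graph of $c$ flows onto an arc of $X_z$.

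If the graph is an unstable curve, this contradicts Lemma \ref{lem:NoArc}. If it is an image of an arc of $X_x$, then $x$ is self-focal by Lemma \ref{lem:Focusing}. That is impossible because $H(x,y)>0$.
\end{proof}

\begin{prop}\label{pro:Blocking}
For all $x,y\in S$ we have $h(x,y)\ge H(x,y)$ and
\[
\liminf_{T\to\infty}\frac1T\log n_T(x,y)\ge H(x,y),\qquad
\liminf_{T\to\infty}\frac1T\log s_T(x,y)\ge\frac{H(x,y)}2 .
\]
\end{prop}

\begin{proof}
Let $\Lambda$ link $x$ to $y$, and apply Lemma \ref{lem:Coding}. For each word $w=i_1\dots i_n$, the graph of $\mathcal T_{i_n}\cdots\mathcal T_{i_1}a$ meets the graph of $b$ in exactly one point. This gives a chord $\gamma_w$ from $x$ to $y$. It consists of an initial piece, the branches $i_1,\dots,i_n$, and a final piece. Its length lies between $n$ and $n\tau+t_*$, with $t_*$ independent of $w$. By Lemma \ref{lem:Coding}(2), different words of length $n$ give different initial vectors. Hence $n_{n\tau+t_*}(x,y)\ge N^n$.

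These initial vectors are also separated. Suppose that two of the orbits remain $\epsilon_0$-close, with $\epsilon_0$ small. Assume that they begin their $j$th branches at times and points that differ by at most $C_0\epsilon_0$, where $C_0$ is determined by a flow box around $R$ and by the initial piece. Since the strips are disjoint, they follow the same branch. They therefore return to $R$ at times that differ by $O(\epsilon_0)$, and closeness in the flow box restores the bound $C_0\epsilon_0$. By induction the two words agree. At least $N^n/(n\tau+t_*+1)$ of the chords have lengths in a single unit interval, so $h(x,y)\ge(\log N)/\tau$.

Now fix $z\ne x,y$. We count the words $w$ for which $\gamma_w$ passes through $z$ during its $j$th branch. Given $i_1\dots i_{j-1}$, the initial point of that branch lies on the graph of $\mathcal T_{i_{j-1}}\cdots\mathcal T_{i_1}a$, and this point determines the rest of the word. By Lemma \ref{lem:Uniform} there are at most $CN^{j-1}$ such words. The same argument with time reversed, starting from the graph of $b$, gives the bound $CN^{n-j}$.

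Only boundedly many $\gamma_w$ pass through $z$ during the initial piece. Indeed, let $r_0$ be half the injectivity radius. At most one geodesic from $x$ reaches $z$ before time $r_0$. For times in $[r_0,t_*]$, the proof of Lemma \ref{lem:Uniform} applies to the single circle $X_x$. The final piece is treated in the same way.

Altogether, $z$ lies on at most
\[
C'+C\sum_{j=1}^nN^{\min(j-1,\,n-j)}\le C''N^{n/2}
\]
of the $N^n$ chords, with $C''$ independent of $z$ and $n$. Thus $s_{n\tau+t_*}(x,y)\ge N^{n/2}/C''$. Since $(\log N)/\tau\ge h(\Lambda)-\epsilon$, and $\Lambda$ and $\epsilon$ are arbitrary, the proposition follows.
\end{proof}

\section{Fibers and Stable Manifolds}

Until Proposition \ref{pro:Transitive} we assume that $S$ is orientable.

\begin{thm}[Alves and Mazzucchelli \cite{AlvesMazzucchelli}]\label{thm:Section}
The geodesic flow of a closed orientable surface has a Birkhoff section. This is a compact immersed surface $\Sigma\looparrowright X$ with the following properties. The image $B$ of its boundary is a finite union of closed orbits. Its interior $\Sigma^\circ$ is embedded in $X\setminus B$ and is transverse to the flow. Every orbit segment of some fixed length meets $\Sigma$.
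\end{thm}

Let $f:\Sigma^\circ\to\Sigma^\circ$ be the first return map. The return time is bounded, and $f$ preserves the area form obtained by differentiating the contact form of $X$. Let $\widehat\Sigma$ be the closed orientable surface obtained by collapsing each boundary circle of $\Sigma$ to a point, called a \emph{puncture}. Then $f$ extends to a homeomorphism of $\widehat\Sigma$.

The map $(p,t)\mapsto\varphi^tp$ from $\Sigma^\circ\times\mathbb R$ to $X\setminus B$ is an infinite cyclic covering. An arc $v(\theta)$ in $X_x\setminus B$ can therefore be written as $v(\theta)=\varphi^{t(\theta)}c(\theta)$, with $c$ and $t$ continuous. We call $c$ a \emph{shadow} of the arc. Its other shadows are the paths $f^k\circ c$, $k\in\mathbb Z$. If $X_x\cap B=\emptyset$, a shadow of a full circuit $\theta\in[0,2\pi]$ satisfies
\begin{equation}\label{eq:Degree}
c(2\pi)=f^{d}(c(0)),
\end{equation}
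where $d=d(x)$ is the deck transformation determined by the circuit.

If $X_x$ meets $B$, it does so in finitely many points and is not tangent to $B$. We claim that $t(\theta)$ stays bounded as $v(\theta)$ approaches such a point. Take polar coordinates around the closed orbit. Near the point, $\Sigma$ consists of finitely many sheets, each with bounded angle, while the angle of $v(\theta)$ converges. The algebraic intersection numbers of the nearby subarcs with $\Sigma$ are therefore bounded, which proves the claim. It follows that $c(\theta)$ tends to a puncture. We add the limiting punctures to the shadows, so that all shadows are compact paths in $\widehat\Sigma$.

Let $\rho$ be a hyperbolic closed orbit disjoint from $B$. A \emph{quadrilateral} for $\rho$ is a closed disk $Q\subset\Sigma^\circ$ bounded by four compact arcs that lie alternately in $W^s(\rho)$ and $W^u(\rho)$. The next lemma repeats the construction in \cite[Section 2]{BCS}.

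\begin{lem}\label{lem:Quadrilateral}
Let $\mu$ and $\Lambda$ be as in Theorem \ref{thm:Katok}, and let $\rho\subset\Lambda$ be a closed orbit disjoint from $B$. There is a nonperiodic point $a\in\Sigma^\circ\cap\supp\mu$ that lies in the interior of arbitrarily small quadrilaterals for $\rho$.
\end{lem}

\begin{proof}
The measure $\mu$ gives no mass to closed orbits, so it induces a measure on $\Sigma^\circ$. Take a small Pesin block of positive measure in $\Sigma^\circ$, consisting of typical points. Its local stable and unstable curves have uniform size and form a transverse grid. Each curve has measure zero, since otherwise recurrence would give an atom. Hence almost every point $a$ of the block is approached from both sides by stable curves of the block, and also by unstable curves.

By the homoclinic relation and the inclination lemma for typical points \cite[Section 10]{BCL}, each of these curves is a $C^1$ limit of arcs of $W^s(\rho)\cap\Sigma^\circ$ or $W^u(\rho)\cap\Sigma^\circ$, respectively. Four such arcs bound the required quadrilateral.
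\end{proof}

\begin{lem}\label{lem:Confined}
Suppose that $X_x\cap W^s(\rho)=\emptyset$. Let $G$ be a finite union of shadows of arcs of $X_x$, and let $Q$ be a quadrilateral for $\rho$. For all large $n$, the curve $f^{-n}(\partial Q)$ lies in a component of $\widehat\Sigma\setminus G$ that contains a point of $\rho$.
\end{lem}

\begin{proof}
The compact set $G$ is disjoint from $W^s(\rho)$. It therefore misses all iterates of the stable sides of $Q$, and it is at positive distance from the finite set $\rho\cap\Sigma^\circ$. The backward iterates of the unstable sides converge to that finite set.
\end{proof}

\begin{prop}\label{pro:EntropyLinks}
If $S$ is orientable, then $h(x,y)=H(x,y)$ for all $x,y\in S$.
\end{prop}

\begin{proof}
By Proposition \ref{pro:Blocking}, it suffices to prove $h(x,y)\le H(x,y)$. Suppose that $0<\alpha<h(x,y)$. There are $\epsilon>0$, times $T_k\to\infty$, and $(T_k,\epsilon)$-separated sets $E_k\subset E_{T_k}(x,y)$ whose exponential growth rate exceeds $\alpha$. Let $\nu_k$ be the probability measure distributed uniformly along the orbit segments of length $T_k$ that start in $E_k$. We may assume that $\nu_k\to\nu$. By the standard proof of the variational principle \cite[Theorem 8.6]{Walters}, $h(\nu)>\alpha$. Choose an ergodic component $\mu$ of $\nu$ with $h(\mu)>\alpha$ and $\supp\mu\subset\supp\nu$.

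Theorem \ref{thm:Katok} gives a horseshoe $\Lambda$ with $h(\Lambda)>\alpha$. Choose a two-sided closed orbit $\rho\subset\Lambda$ disjoint from $B$, and take $a$ and $Q$ as in Lemma \ref{lem:Quadrilateral}. Since $a$ is not periodic, we may assume that $f^d(Q)\cap Q=\emptyset$ for whichever of $d=d(x)$ and $d=d(y)$ are defined and nonzero.

An open flow box over the interior of $Q$ has positive $\nu$-measure. Hence, for large $k$, some $v_k\in E_k$ spends a fixed proportion of the time $T_k$ in this box. We obtain times $t_k$ such that
\[
\varphi^{t_k}v_k\in Q,\qquad t_k\to\infty,\qquad T_k-t_k\to\infty.
\]

Suppose that $X_x\cap W^s(\rho)=\emptyset$. After passing to a subsequence, the $v_k$ lie in one component of $X_x\setminus B$. Let $c$ be a shadow of this component, or of a full circuit if $X_x\cap B=\emptyset$. Since the return time and the function $t(\theta)$ are bounded, $c$ meets $f^{-n}(Q)$ for arbitrarily large $n$. By Lemma \ref{lem:Confined}, it avoids $f^{-n}(\partial Q)$ for large $n$. Hence $f^n\circ c$ lies in $Q$ for some $n$.

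In particular $c$ contains no puncture, so $X_x\cap B=\emptyset$. By (\ref{eq:Degree}), $f^{d(x)}(Q)$ meets $Q$, so $d(x)=0$. Then $X_x$ is freely homotopic in $X$ to the closed curve $f^n\circ c$ in the disk $Q$. This is impossible, because the fiber is not contractible in $X$: it has order two when $S=S^2$, and infinite order otherwise.

Thus $X_x$ meets $W^s(\rho)$. Since $T_k-t_k\to\infty$, the same argument with time reversed shows that $X_y$ meets $W^u(\rho)$. By Lemma \ref{lem:Transverse}, $\Lambda$ links $x$ to $y$. Therefore $H(x,y)>\alpha$.
\end{proof}

For the transitive case we need many cycles among the shadows.

\begin{lem}\label{lem:ManyRegions}
If $x$ is not self-focal, there are finite unions $G$ of shadows of arcs of $X_x$ for which $\widehat\Sigma\setminus G$ has arbitrarily many components.
\end{lem}

\begin{proof}
There is a geodesic loop at $x$, since there is one at every point of a closed manifold. Let $v,v'\in X_x$ be its initial and terminal vectors. The set $V=\{v,v'\}\cup(X_x\cap B)$ cuts $X_x$ into $m=|V|$ arcs. Choose a shadow $c_j$ of each, and let $G$ be the union of the paths $f^k\circ c_j$ with $1\le j\le m$ and $|k|\le K$.

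An intersection or self-intersection of these paths, other than a common endpoint, comes from a geodesic loop at $x$ whose length is bounded in terms of $K$. By Lemma \ref{lem:Focusing} there are only finitely many. So $G$ is a finite graph, assembled from $m(2K+1)$ edges by identifying finitely many points.

We count the endpoints of these edges. If $v=v'$, the orbit of $v$ is closed. If $v\ne v'$, the two vectors lie on the same orbit. In either case $V$ meets at most $m-1$ orbits that are not closed. Each of these contributes at most $2K+O(1)$ endpoints. The closed orbits, including those in $B$, contribute $O(1)$ endpoints in all. Further identifications only lower the Euler characteristic, so
\[
b_1(G)\ge m(2K+1)-2K(m-1)-O(1)=2K-O(1).
\]
By the exact sequence of the pair $(\widehat\Sigma,G)$, the complement of $G$ has at least $b_1(G)-b_1(\widehat\Sigma)$ components.
\end{proof}

\begin{prop}\label{pro:Transitive}
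Let $S$ be orientable or not, and suppose that its geodesic flow is transitive. Then $h(x,y)=\htop$ for all $x,y\in S$.
\end{prop}

\begin{proof}
We may assume that $\htop>0$. We work on the surface $\widetilde S$ of Remark \ref{rem:Cover}, with a Birkhoff section $\Sigma$. Let $\sigma$ be the nontrivial deck transformation, or the identity if $\widetilde S=S$, and let it act on unit vectors. By the variational principle and Theorem \ref{thm:Katok}, there is a horseshoe $\Lambda$ for $\widetilde S$ with entropy as close to $\htop$ as we wish. Choose a two-sided closed orbit $\rho\subset\Lambda$ such that $\rho$ and $\sigma\rho$ are disjoint from $B$.

Let $\widetilde x$ be a lift of $x$. We claim that $X_{\widetilde x}$ meets $W^s(\rho)\cup W^s(\sigma\rho)$. Suppose that it does not. By Lemma \ref{lem:SelfFocal}, $x$ is not self-focal, and hence neither is $\widetilde x$. By Lemma \ref{lem:ManyRegions}, there is a finite union $G$ of shadows of arcs of $X_{\widetilde x}$ such that some component $U$ of $\widehat\Sigma\setminus G$ contains no point of $\rho\cup\sigma\rho$.

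By Lemma \ref{lem:Quadrilateral}, there is a quadrilateral $Q$ for $\rho$ whose area is less than that of $U$. We take $Q$ so small that $\sigma Q$ is disjoint from $B$ and projects injectively along the flow into $\Sigma^\circ$. The projection $Q'$ is a quadrilateral for $\sigma\rho$ with the same area as $Q$.

By Lemma \ref{lem:Confined}, $U$ is disjoint from the boundaries of $f^{-n}(Q)$ and $f^{-n}(Q')$ for all large $n$. Its area is too large for it to lie inside either disk. So $U$ is disjoint from both disks for all large $n$.

On the other hand, the geodesic flow of $S$ is transitive and preserves volume. Hence the vectors whose forward orbits return infinitely often to a given nonempty open subset of $T^1S$ are dense. It follows that some point of $U$ visits $Q\cup Q'$ infinitely often under $f$. This contradiction proves the claim.

Replacing $\widetilde x$ by $\sigma\widetilde x$ if necessary, we may assume that $X_{\widetilde x}$ meets $W^s(\rho)$. By reversing time, we find a lift $\widetilde y$ of $y$ whose fiber meets $W^u(\rho)$. By Lemma \ref{lem:Transverse}, $\Lambda$ links $\widetilde x$ to $\widetilde y$. Proposition \ref{pro:Blocking} now gives $h(x,y)\ge h(\widetilde x,\widetilde y)\ge h(\Lambda)$.
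\end{proof}

\section{Chords Between Almost Every Pair of Points}

In this section $S$ need not be orientable. By Sard's theorem, for each $x$ and almost every $y$, all chords from $x$ to $y$ have nonconjugate endpoints and $n_T(x,y)$ is finite for all $T$. We first show that, typically, few of these chords stay close together.

\begin{prop}\label{pro:Upper}
For every $x$ and almost every $y$,
\[
\limsup_{T\to\infty}\frac1T\log n_T(x,y)\le h(x,y).
\]
\end{prop}

\begin{proof}
Fix $x$ and $\delta>0$. For $v\in X_x$ and an integer $n$, let
\[
\mathcal B_n(v)=\{w\in X_x:\dist(\varphi^tv,\varphi^tw)\le\epsilon\text{ for }0\le t\le n\}.
\]
We use Y. Yomdin's reparametrization lemma \cite{Yomdin,Gromov}. For every sufficiently large $r$, it gives $\epsilon>0$ and $C$ such that each set $\varphi^{n-1}(\mathcal B_n(v))$ is covered by at most $Ce^{\delta n}$ arcs $c:[0,1]\to\varphi^{n-1}(X_x)$ whose derivatives up to order $r$ are bounded by $1$. We take $r$ so large that $\delta(r-1)>\htop+2+\delta$.

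For each $n$, fix a maximal $(n,\epsilon/2)$-separated subset of $X_x$, whose elements we call centers. There are at most $Ce^{(\htop+1)n}$ centers. Thus there are at most $Ce^{(\htop+1+\delta)n}$ associated arcs $c$.

Fix one of these arcs, and let $\Phi(\theta,t)=\pi\varphi^tc(\theta)$ on $[0,1]^2$. Suppose that $\Phi(\theta,t)=y$ has solutions with $k$ different values of $\theta$, where $k$ is large. Divide $[0,1]^2$ into a bounded number of small squares. On each of them the equation reduces to $D_{c,y}(\theta)=0$, and the derivatives of $D_{c,y}$ up to order $r$ are uniformly bounded. One of these functions has $r$ zeros in an interval of length $O(1/k)$. By Rolle's theorem, its derivative is $O(k^{1-r})$ on that interval. At a zero, this derivative is comparable to the Jacobian of $\Phi$. So $y$ is the image of a point where the Jacobian is $O(k^{1-r})$. By the area formula, the set of such $y$ has measure $O(k^{1-r})$.

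Take $k=\lceil e^{\delta n}\rceil$ and sum over all arcs. The resulting exceptional set has measure $O(e^{-n})$, so almost every $y$ is exceptional for only finitely many $n$.

A maximal $(n,\epsilon/2)$-separated subset of $E_n(x,y)$ has at most $r_n(x,y,\epsilon/2)$ elements, and each is $\epsilon/2$-close to a center up to time $n$. Hence $E_n(x,y)$ is covered by at most $r_n(x,y,\epsilon/2)$ sets $\mathcal B_n(v)$ with $v$ a center. For almost every $y$ and all large $n$ we conclude that
\[
|E_n(x,y)|\le Ce^{2\delta n}\,r_n(x,y,\epsilon/2).
\]
A geodesic passes through $y$ boundedly many times in a unit time interval. Summing over $n\le T+1$ and letting $\delta\to0$ completes the proof.
\end{proof}

A local diffeomorphism is \emph{projective} if it takes geodesics to geodesics, up to parametrization. A vector field is projective if its local flow is. The normal forms of R. Bryant, G. Manno and V. Matveev \cite[Theorem 1]{BMM} give the following.

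\begin{thm}\label{thm:BMM}
If a metric on a surface has two local projective vector fields that are linearly independent at some point, then it has a nonzero Killing field on some open set.
\end{thm}

\begin{lem}\label{lem:Killing}
If $\htop>0$ and $(S,g)$ has a nonzero Killing field on an open set, then $g$ has constant negative curvature.
\end{lem}

\begin{proof}
Constant nonnegative curvature gives $\htop=0$, so suppose that the curvature is not constant. By Nomizu's theorem \cite{Nomizu}, the field extends to a Killing field $Y$ on the universal cover. The isometry group of the cover is one-dimensional, since the curvature is analytic and nonconstant. This group contains the deck group as a cocompact lattice, so it is unimodular. Hence every deck transformation takes $Y$ to $\pm Y$.

Therefore $I(v)=\langle Y,v\rangle^2$ is a nonconstant analytic first integral on $X$. By Theorem \ref{thm:Katok} there is a horseshoe, and $I$ takes a single value on all of its stable curves. In a transversal these form a Cantor family of curves. So $I$ is constant on every analytic arc that crosses them. It is then constant on an open set, and hence on $X$, a contradiction.
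\end{proof}

\begin{prop}\label{pro:FourChords}
If $\htop>0$, then for almost every $(x,y)$ no point of $S\setminus\{x,y\}$ lies on four different chords from $x$ to $y$.
\end{prop}

\begin{proof}
We first discard a null set of pairs. By Lemma \ref{lem:SelfFocal}, we may assume that $x\ne y$ and that neither point is self-focal. By Lemma \ref{lem:Focusing}, there are then only countably many geodesic loops at each of them. We may assume that neither point lies on the complete extension of a loop at the other. Then no two chords from $x$ to $y$ lie on the same complete geodesic. In particular, two different chords have nonparallel tangents at any common point, including $x$ and $y$. We may also assume that all chords have nonconjugate endpoints.

Suppose that four chords pass through $z\ne x,y$. Each continues analytically as $(x,y)$ varies in a small connected neighborhood $U\times V$. The first two continue to cross at a point $z(x,y)$ that depends analytically on $(x,y)$. The condition that the other two pass through $z(x,y)$ is the vanishing of two analytic functions. Countably many such local descriptions account for all quadruples. So, if the proposition fails, there is one in which all four chords pass through $z(x,y)$ for \emph{every} $(x,y)\in U\times V$. We may assume that their tangents remain pairwise nonparallel at $x$, at $y$ and at $z(x,y)$.

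Let $u_i$ and $w_i$ be the tangents of the $i$th chord at $y$ and at $z(x,y)$. Moving $y$ along the $i$th chord does not change the underlying geodesic, so $z(x,y)$ stays on it. Hence
\[
(\partial_yz)\,u_i\in\mathbb Rw_i,\qquad i=1,\dots,4.
\]
If $\partial_yz$ had rank one at some point, its image would be parallel to at most one $w_i$. It would then annihilate three of the $u_i$, which is impossible. If $\partial_yz\equiv0$, then infinitely many chords of bounded length join each $x\in U$ to the single point $z(x,\cdot)$. All points of $U$ would be self-focal, contrary to Lemma \ref{lem:SelfFocal}. After shrinking $U\times V$, we may therefore assume that $\partial_yz$ is invertible. By symmetry, we may assume the same of $\partial_xz$.

Fix $x$ and put $Z_x=z(x,\cdot)$. At each $y\in V$, the map $Z_x$ takes the geodesic with direction $u_i$ into a geodesic. Thus the binary cubic form
\[
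u\mapsto\det\big(dZ_x(u),\,(\nabla dZ_x)(u,u)\big)
\]
vanishes in four different directions. It is therefore zero, which means that $Z_x$ is projective.

Fix $(x_0,y_0)\in U\times V$ and differentiate the family $Z_{x_0}^{-1}\circ Z_x$ with respect to $x$ at $x_0$. This gives projective vector fields near $y_0$. Their values at $y_0$ are the vectors $(\partial_yz)^{-1}(\partial_xz)\xi$ with $\xi\in T_{x_0}S$, and these span the tangent plane. By Theorem \ref{thm:BMM} and Lemma \ref{lem:Killing}, $g$ has constant negative curvature.

It remains to exclude this case. Use the projective model of the hyperbolic plane, in which points are lines in $\mathbb R^3$ and isometries are linear. Lift the first two chords so that they pass through the same lift of $z$. Keeping the letters $x,y,z$ for the lifts, one chord runs from $x$ to $y$ and the other from $\alpha x$ to $\beta y$, where $\alpha,\beta$ are deck transformations. The two lines are different and meet at $z\ne y$, so $\beta$ is not the identity. Being a translation or a glide reflection, $\beta$ has three distinct real eigenvalues.

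For fixed $x$, the projective map $Z_x$ is induced by an invertible linear map $L$. Collinearity gives
\[
\det(x,y,Ly)=0,\qquad\det(\alpha x,\beta y,Ly)=0
\]
for $y$ in an open set, and hence for all $y\in\mathbb R^3$. The first identity says that $L-cI$ has image in $\mathbb Rx$ for some scalar $c$. The second says that $L-c'\beta$ has image in $\mathbb R\alpha x$ for some $c'$. Both scalars are nonzero because $L$ is invertible.

So $cI-c'\beta$ has image in the span of $x$ and $\alpha x$. Since the eigenvalues of $\beta$ are simple, this map has rank exactly two, and its image is one of the three planes spanned by two eigenvectors of $\beta$. That plane must contain $x$. This cannot hold for all $x$ in an open set.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
For orientable $S$, part (1) follows from Propositions \ref{pro:Blocking} and \ref{pro:EntropyLinks}. Remark \ref{rem:Cover} extends it to nonorientable $S$. Part (3) is Proposition \ref{pro:Transitive}.

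We turn to part (2). Its first assertion is Proposition \ref{pro:FourChords}, and this gives $s_T\ge n_T/3$ for almost every pair. The inequality $s_T\le n_T$ holds because we may block each chord separately. By Proposition \ref{pro:EntropyLinks} and Remark \ref{rem:Cover}, the function $h(x,y)$ is lower semicontinuous, and hence measurable. Part (1), Proposition \ref{pro:Upper} and Fubini's theorem show that $T^{-1}\log n_T(x,y)\to h(x,y)$ for almost every pair. The same limit follows for $s_T(x,y)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:Insecure} and \ref{cor:Cost}]
Under the hypotheses of Corollary \ref{cor:Insecure}, parts (1) and (3) of the theorem give the stated lower bound for every pair. In particular $s_T(x,y)$ is unbounded, so no pair is secure.

For Corollary \ref{cor:Cost} we may assume that $\htop>0$. By part (2),
\[
\sup_{x,y}s_T(x,y)\ge\frac1{3\,\mathrm{area}(S)^2}\int_{S\times S}n_T(x,y)\,dx\,dy .
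\]
By Ma\~n\'e's formula \cite{Mane}, $T^{-1}$ times the logarithm of this integral converges to $\htop$.
\end{proof}

\end{document}
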